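# Minimum degrees of rectangular bands and variants, by counting image points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron, East, FitzGerald, Mitchell, Pebody and Quinn-Gregson determined the minimum transformation degree of a finite rectangular band, answering a question of Easdown. Their proof rests on an extremal theorem for hypergraphs. We prove their formula by two direct counts involving the union of the images. We also give short, independent proofs of their hypergraph theorem and of their theorem that the variant $\mathcal T_n^a$ has degree $2n-r$ when $r=\operatorname{rank}a\ge n-6$. We extend the latter to all $r\ge\sqrt{2n}+1$, and show that the order $\sqrt n$ is optimal.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, and let $\mathcal T_n$ be the semigroup of all maps $[n]\to[n]$, composed from left to right. The *rank* of a map is the size of its image. The *degree* $\mu(S)$ of a finite semigroup $S$ is the least $n\ge1$ such that $S$ embeds in $\mathcal T_n$.

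A $p\times q$ *rectangular band* is a semigroup isomorphic to $[p]\times[q]$ with product $(i,j)(k,l)=(i,l)$. It satisfies
$$f^2=f\qquad\text{and}\qquad fgh=fh.$$
Since $f=fgf$, all elements of a rectangular band in $\mathcal T_n$ have the same rank, which we call the rank of the band. Let $\beta(p,q)$ be the degree of a $p\times q$ rectangular band. Let $\beta_r(p,q)$ be the least $n$ such that $\mathcal T_n$ contains one of rank $r$.

Let $\pi_r(w)$ be the largest product of $r$ positive integers with sum $w$, and put $\pi_r(w)=0$ for $w<r$.

### Known results

The cases $p=1$ and $q=1$ go back to Easdown [3] and Gray and Mitchell [5]. Easdown's question about general $p,q$ was answered by Cameron, East, FitzGerald, Mitchell, Pebody and Quinn-Gregson.

**Main Theorem** ([2, Theorem 3.9]). *For $p,q,r\ge2$,*
$$\beta_r(p,q)=\min\{n:\pi_r(n-\lceil\log_rp\rceil)\ge q\},\qquad \beta(p,q)=\min_{r\ge2}\beta_r(p,q).$$

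The proof in [2] is the only earlier one I know. It treats images as edges of a hypergraph and kernels as colourings. A pigeonhole lemma finds two vertices that share a colour in many colourings, but not in all. A contraction lemma identifies these vertices without losing edges. Induction then yields an extremal theorem for hypergraphs, which gives the lower bound.

The other principal result of [2] concerns the *variant* $\mathcal T_n^a$. This is the set $\mathcal T_n$ with product $f\star g=fag$, where $a\in\mathcal T_n$ has rank $r$. East [4] proved that $\mu(\mathcal T_n^a)\le2n-r$, with equality for $r\ge n-1$. Equality for $r\ge n-6$ is [2, Theorem 5.15]. Its proof uses Mal'cev's classification of the congruences on $\mathcal T_r$, results of Hall on idempotents, and the Dolinka–East structure theory of variants.

### What is new

- **A direct proof of the Main Theorem (Section 2).** It uses no hypergraphs, induction, auxiliary lemmas or cited results. The identity $gfe=ge$ determines every map $fe$ on the *whole union of the images*. The hypergraph argument does not use this constraint, and with it the lower bound is a simple count. The matching construction is that of [2].
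- **A short proof of the hypergraph theorem (Section 3).** The theorem is no longer needed for bands, but it has independent interest.
- **An elementary proof of a stronger theorem on variants (Sections 4 and 5).** We prove $\mu(\mathcal T_n^a)=2n-r$ for $n\le\max\{2r+5,\binom r2+2\}$, and $\mu(\mathcal T_n^a)<2n-r$ for $n\ge70r^2$.

The union of the images is already used in [2] for null semigroups and variants, though not for rectangular bands. A general structural description of actions of rectangular bands was given by Avdeyev and Kozhukhov [1]; we do not use it.

## 2. Proof of the Main Theorem

We prove the following form, which also covers $p=1$, $q=1$ and $r=1$.

**Theorem 1.** *Let $n,p,q,r$ be positive integers. Then $\mathcal T_n$ contains a $p\times q$ rectangular band of rank $r$ if and only if some integer $w$ satisfies*
$$r\le w\le n,\qquad p\le r^{\,n-w},\qquad q\le\pi_r(w).\tag{1}$$

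**Proof.** Let $B$ be such a band and fix $e\in B$, so that $|Be|=p$ and $|eB|=q$. Let $W$ be the union of the images of the elements of $B$, and put $w=|W|$. The $r$ sets
$$W_i=\{x\in W:xe=i\}\qquad(i\in\operatorname{im}e)$$
partition $W$. They are nonempty, since $i\in W_i$.

If $f\in Be$, then $f=fe$, so $f$ takes its values in $\operatorname{im}e$. Also $gf=gfe=ge$ for every $g\in B$, so $f$ agrees with $e$ on $W$. Hence $p\le r^{n-w}$.

If $f\in eB$, then $f=ef$, so $f$ is determined by its values on $\operatorname{im}e$. Also $fe=efe=e$, so $f$ sends each $i\in\operatorname{im}e$ into $W_i$. Hence $q\le\prod_i|W_i|\le\pi_r(w)$.

Conversely, assume (1). Take disjoint nonempty sets $W_1,\dots,W_r\subseteq[n]$ whose sizes have sum $w$ and product $\pi_r(w)$. By (1), we can choose $p$ distinct maps $c:[n]\to[r]$ sending each $W_i$ to $i$, and $q$ distinct maps $s:[r]\to[n]$ sending each $i$ into $W_i$. Every composite $sc$ is the identity of $[r]$. Therefore $cs$ has rank $r$, and
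$$(cs)(c's')=cs'.$$
Moreover, $cs$ determines $c=(cs)c'$ and $s=s'(cs)$. So the maps $cs$ form a $p\times q$ rectangular band of rank $r$. ∎

For $r\ge2$, the inequality $p\le r^{n-w}$ says that $n\ge w+\lceil\log_rp\rceil$. Thus
$$\beta_r(p,q)=\lceil\log_rp\rceil+\min\{w:\pi_r(w)\ge q\},$$
which is the stated formula. For $p\ge2$, condition (1) excludes $r=1$, so $\beta(p,q)=\min_{r\ge2}\beta_r(p,q)$. **This completes the proof of the Main Theorem.**

*Remark.* The same count gives the degree of a null semigroup (one in which all products are equal), also found in [2]. The elements of a null subsemigroup of $\mathcal T_n$ agree on the union $W$ of their images and map into $W$. So there are at most $w^{n-w}$ of them. The maps $[n]\to[w]$ sending $[w]$ to $1$ attain this bound. A null semigroup of size $p$ therefore has degree $\min\{n:\max_{1\le w\le n}w^{n-w}\ge p\}$.

## 3. The hypergraph theorem

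An *$r$-partition* of an $r$-uniform hypergraph is a partition of its vertices into $r$ blocks such that every edge meets every block exactly once.

**Theorem 2** ([2, Theorem 3.6]). *Let $n,p\ge1$, $r\ge2$ and $l=\lceil\log_rp\rceil$. There is an $r$-uniform hypergraph with $n$ vertices, at least one edge and at least $p$ distinct $r$-partitions if and only if $r+l\le n$. In that case the maximum number of edges is $\pi_r(n-l)$.*

The proof compares first differences of colourings with last differences of edges. It imitates the standard fact that the first nonzero position of a vector cannot be the last nonzero position of an orthogonal vector.

**Proof.** Take such a hypergraph on $[n]$, numbered so that $[r]$ is an edge. Identify each $r$-partition with the colouring $[n]\to[r]$ that gives colour $i$ to the block containing $i$. Let $D$ be the set of vertices that occur as the first position at which two of these colourings differ. Distinct colourings differ on $D$, so $p\le r^{|D|}$ and $|D|\ge l$. The complement $W=[n]\setminus D$ contains $[r]$, so $r\le|W|\le n-l$.

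Let $A,A'$ be distinct edges, and let $x$ be the largest vertex of their symmetric difference, say $x\in A$. In every colouring, $A\setminus A'$ and $A'\setminus A$ carry the same colours, each once. So the colour of $x$ is determined by the colours of smaller vertices, which gives $x\notin D$. It also equals the colour of some smaller vertex, which gives $x\notin[r]$. Hence an edge is determined by its intersection with $W\setminus[r]$.

Fix one colouring, and let $W_i$ be the set of vertices of $W$ with colour $i$. An edge meets $W_i\setminus\{i\}$ in at most one vertex, which allows $|W_i|$ possibilities. The number of edges is therefore at most
$$\prod_i|W_i|\le\pi_r(|W|)\le\pi_r(n-l).$$

Conversely, if $r+l\le n$, take a complete $r$-partite $r$-uniform hypergraph with $n-l$ vertices and $\pi_r(n-l)$ edges. Adding $l$ isolated vertices gives at least $r^l\ge p$ distinct $r$-partitions. ∎

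## 4. Variants

Fix $a\in\mathcal T_n$ of rank $r$. We write actions of $\mathcal T_n^a$ with a dot, so that $(x\cdot f)\cdot g=x\cdot(fag)$. The degree is the least size of a nonempty set with a faithful action. It is at least $n$, because $|\mathcal T_n^a|=n^n$.

**Theorem 3.** *If $n\le2r+5$ or $n\le\binom r2+2$, then $\mu(\mathcal T_n^a)=2n-r$.*

The first condition alone covers the whole range $r\ge n-6$ of [2], since $r+6\le2r+5$. The second holds whenever $r\ge\sqrt{2n}+1$.

We begin with a count from [2, Lemmas 5.2 and 5.3], which we prove in full.

**Lemma 4.** *Suppose $\mathcal T_n^a$ acts faithfully on a nonempty set $X$ of size $m<2n-r$. Let $W=\{x\cdot g:x\in X,\ g\in\mathcal T_n\}$ and $w=|W|$. Then $n^{n-r}\le w^{m-w}$ and $w\le n-2$.*

**Proof.** Since $m\ge n$, we have $r<n$. The $n^{n-r}$ maps $f$ fixing $\operatorname{im}a$ pointwise satisfy $g\star f=ga$ for all $g$. Their actions therefore agree on $W$, and must differ as maps $X\setminus W\to W$. This gives the first inequality.

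Put $M=2n-r-1$ and $\varphi(t)=t^{M-t}$. For integers $t\ge n-1$ we have $M\le2t$, so
$$\frac{\varphi(t+1)}{\varphi(t)}\le\frac1t\Big(1+\frac1t\Big)^{t-1}\le\frac1t\prod_{j=1}^{t-1}\Big(1+\frac1j\Big)=1.$$
If $w\ge n-1$, then $n^{n-r}\le\varphi(w)\le\varphi(n-1)=(n-1)^{n-r}$, which is false. ∎

**Proof of Theorem 3.** For East's upper bound, act on $[n]$ by $u\cdot f=uaf$. For each $i\notin\operatorname{im}a$, add a point $x_i$ with $x_i\cdot f=if$. This is an action on $2n-r$ points. It is faithful because it displays every value of $f$.

For the lower bound, suppose that $X$ is as in Lemma 4, so that $1\le w\le n-2$. Let $c_u\in\mathcal T_n$ be the constant map with value $u$.

*Case 1: $n\le2r+5$.* For $x\in X$, define $\theta_x:[n]\to W$ by $\theta_x(u)=x\cdot c_u$. Then
$$\theta_x(u)\cdot f=\theta_x(uaf).$$
This identity has two consequences.

- Taking $f=c_v$ shows that any one value of $\theta_x$ determines the whole map. So distinct maps $\theta_x$ have disjoint images.
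- If $\theta_x(u)=\theta_x(v)$ and $ua\ne va$, then $\theta_x$ is constant, because $uaf$ and $vaf$ can be chosen arbitrarily. So a nonconstant $\theta_x$ sends distinct kernel classes of $a$ to disjoint sets.

List the distinct nonconstant maps $\theta_x$ as $\psi_1,\dots,\psi_s$. By faithfulness, they jointly separate the points of $[n]$. Since $w<n$, we have $s\ge2$.

Suppose $\psi_j$ takes $1+d_{jK}$ values on the kernel class $K$ of $a$, and put $t_j=1+\sum_Kd_{jK}$. Then $\psi_j$ takes $t_j+r-1$ values in all, so
$$\sum_jt_j\le w-s(r-1)\le n-2r\le5.$$
The largest products of positive integers with sums $1,2,3,4,5$ are $1,2,3,4,6$. Hence $\prod_jt_j-1\le\sum_jt_j$. Since the $\psi_j$ separate points, $|K|\le\prod_j(1+d_{jK})$. Therefore
$$n-r=\sum_K(|K|-1)\le\sum_K\Big(\prod_j(1+d_{jK})-1\Big)\le\prod_jt_j-1\le n-2r,$$
where the middle inequality follows by expanding the products. This contradicts $r\ge1$.

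*Case 2: $n\le\binom r2+2$.* Choose a set $I$ containing one point from each kernel class of $a$, and fix $b\in I$. Every map $I\to[n]$ is the restriction of $ag$ for some $g\in\mathcal T_n$.

Let $f_{i,u}\in\mathcal T_n$ send $i$ to $u$ and everything else to $b$. Say that $x\in X$ *sees* $i$ if $x\cdot f_{i,u}\ne x\cdot c_b$ for some $u\in[n]$. In that case
$$x\cdot f_{i,z}\ne x\cdot c_b\qquad\text{for every }z\in I\setminus\{b\}.\tag{2}$$
Indeed, if $zag=u$ and $bag=b$, then $f_{i,z}\star g=f_{i,u}$ and $c_b\star g=c_b$.

For fixed $i$, the $n$ maps $f_{i,u}$ have distinct actions, which agree at all points that do not see $i$. A single point has at most $w<n$ possible images, so at least two points see $i$. Since $|X|<2n$, some point $x$ sees two distinct indices $i,j$.

For each two-element set $A=\{u<v\}\subseteq I$, let $h_A$ send $i$ to $u$, $j$ to $v$, and everything else to $b$. Put $h_\varnothing=c_b$. For $z\in I\setminus\{b\}$, choose $g_z$ so that $ag_z$ fixes $z$ and sends the rest of $I$ to $b$. Then $h_A\star g_z$ is $f_{i,z}$ or $f_{j,z}$ if $z\in A$, and is $c_b$ otherwise. By (2),
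$$z\in A\iff(x\cdot h_A)\cdot g_z\ne x\cdot c_b.$$
So the point $x\cdot h_A\in W$ determines $A\setminus\{b\}$. It therefore determines $A$, because $|A|$ is even. Hence $w\ge\binom r2+1\ge n-1$, a contradiction. ∎

## 5. The order $\sqrt n$ is optimal

**Theorem 5.** *For every $a\in\mathcal T_n$ of rank $r$ and all positive integers $d,t$,*
$$\mu(\mathcal T_n^a)\le n+\frac nd+r+\Big\lceil\frac nt\Big\rceil+(rd)^t.\tag{3}$$
*In particular, $\mu(\mathcal T_n^a)<2n-r$ whenever $n\ge70r^2$.*

**Proof.** Let $\theta:[n]\to Y$ be a surjection such that $\theta(u)$ determines $ua$. For any $k\ge1$, the rule
$$(\theta(u_1),\dots,\theta(u_k))\cdot f=(\theta(u_1af),\dots,\theta(u_kaf))$$
is a well-defined action of $\mathcal T_n^a$ on $Y^k$. Choose $\lceil n/k\rceil$ tuples $(i_1,\dots,i_k)$ whose entries cover $[n]$. For each tuple, add a new point $x$ with
$$x\cdot f=(\theta(i_1f),\dots,\theta(i_kf)).$$
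The identity $(x\cdot f)\cdot g=x\cdot(fag)$ still holds. We obtain an action on $|Y|^k+\lceil n/k\rceil$ points that displays $\theta(if)$ for every $i\in[n]$.

Now cut each kernel class $K$ of $a$ into $\lceil|K|/d\rceil$ blocks of size at most $d$. Apply the construction twice.

- Take $k=1$, and let $\theta(u)$ be the block containing $u$. Here $|Y|\le n/d+r$.
- Take $k=t$, and let $\theta(u)$ be the pair consisting of $ua$ and the position of $u$ in its block. Here $|Y|\le rd$.

A point is determined by its block and its position in that block. So the disjoint union of the two actions is faithful, which proves (3).

With $d=3$ and $t=2$, the bound is at most $\frac{11}6n+9r^2+r+\frac12$. This is less than $2n-r$ once $n>54r^2+12r+3$, and hence when $n\ge70r^2$. ∎

It was asked in [2, Section 5.4] whether $\mu(\mathcal T_n^a)=2n-r$ whenever $r\ge2$, and whether any fixed rank $r$ has this property for all $n$. Theorem 5 answers both questions in the negative.

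The two limits proved in [2] for $r=1$ also extend.

**Corollary 6.** *Let $n\to\infty$. If $r=n^{o(1)}$, then $\mu(\mathcal T_n^a)/n\to1$. If $r$ is fixed, then also $\mu(\mathcal T_n^a)-n\to\infty$.*

**Proof.** For fixed $d=t$, inequality (3) gives $\limsup\mu(\mathcal T_n^a)/n\le1+2/t$. Since $t$ is arbitrary and $\mu(\mathcal T_n^a)\ge n$, the first claim follows.

For the second, fix $C$ and suppose that $m=\mu(\mathcal T_n^a)\le n+C$ with $n>r+C$. Lemma 4 gives $w<n$ and $n^{n-r}\le w^{m-w}$. Thus $m-w\ge n-r$, and so $w\le r+C$. Then $n^{n-r}\le(r+C)^{n+C}$, which fails for large $n$. ∎
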